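\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}

\title[A short proof of weak Akizuki-Nakano vanishing]{A short proof of weak Akizuki-Nakano vanishing\\ for globally $F$-split 3-folds}
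\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, valid in every positive characteristic, of the Akizuki-Nakano vanishing theorem of Sato and Takagi for singular globally $F$-regular varieties of dimension at most three. It rests on the Leibniz rule and the inverse Cartier operator on K\"ahler one-forms. Neither the minimal model program nor an extension theorem for differential forms is needed.
\end{abstract}

\maketitle

\section{Introduction}
Akizuki and Nakano proved that $H^i(X,\Omega_X^j\otimes\sL^{-1})=0$ for $i+j<\dim X$ when $\sL$ is an ample line bundle on a smooth complex projective variety $X$. In positive characteristic this can fail, but it remains true for smooth globally $F$-split varieties (see \cite{DI}, \cite{Pe}). For singular varieties, Sato and Takagi obtained the following result.

\begin{thm}[{\cite[Theorem 1.2]{ST}}]\label{ST theorem}
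Let $X$ be a globally $F$-regular projective variety of dimension $n\le 3$ over a perfect field of characteristic $p>0$. Let $\sL$ be an ample, globally generated line bundle whose associated morphism $\Phi_{\sL}:X\to\PP^N$ is generically \'etale onto its image.
\begin{enumerate}
\item[\textup{(1)}] If the singularities of $X$ are isolated, then
\[
H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})=0\quad\text{for all $i,j\ge0$ with $i+j<n$}.
\]
\item[\textup{(2)}] If $p\ge5$ and $X$ is a local complete intersection with singular locus of dimension $s$,\footnote{For smooth $X$ one takes $s=0$. A negative value would make the statement false already for $\sO(n+1)$ on $\PP^n$.} then
\[
H^i(X,\Omega_X^{j}\otimes\sL^{-1})=0\quad\text{for all $i,j\ge0$ with $i+j<n-s$}.
\]
\end{enumerate}
\end{thm}

We know of two earlier proofs. In \cite{ST}, surfaces are handled by \cite[Corollary 4.8]{Ka1}, which depends on Graf's extension theorem \cite{Gr}. A 3-fold that is singular along a curve is replaced by a terminal model. This requires the minimal model program \cite{Bi}, \cite{HW} and accounts for the condition $p\ge5$.

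Recently Kawakami \cite[Theorem E]{Ka2} proved a stronger theorem: the vanishing in (1) holds for every ample line bundle on every globally $F$-regular projective 3-fold. His results also imply (2) for every $p$. He deduces them from new logarithmic extension theorems, applied to the cone over $X$. These are proved with the contraction operator of Bezrukavnikov and Kaledin and, for one-forms, by descent from varying purely inseparable covers.

The purpose of this paper is to prove Theorem \ref{ST theorem} directly on $X$, with no birational model, cone or auxiliary cover. The argument gives the following.

\begin{thm}[Theorem \ref{main}, Lemma \ref{regular}]\label{intro main}
Theorem \ref{ST theorem} holds for every $p>0$. Instead of global $F$-regularity, it is enough to assume that $X$ is normal, Cohen-Macaulay and globally $F$-split and that $H^0(X,\omega_X)=0$.
\end{thm}

The case $j=0$ is the Kodaira vanishing theorem of Mehta and Ramanathan \cite{MR}. Since $n\le3$, only $j=n-1$ and $j=1$ remain.

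For $j=n-1$, every global $(n-1)$-form is closed, because $X$ has no nonzero global $n$-form. The Leibniz rule then gives the vanishing in a few lines (Proposition \ref{top}). This already settles (1) for curves and surfaces.

For $j=1$, the earlier proofs lift reflexive one-forms through the Cartier operator. Along a singular curve this meets a local obstruction, which is avoided in \cite{ST} by the terminal model and is shown to vanish in \cite{KS} and \cite{Ka2}. Our main observation is that Theorem \ref{ST theorem} needs neither step. When $X$ has a singular curve, the theorem concerns K\"ahler forms only, and a K\"ahler form $\sum f\,dg$ has the explicit lift $\sum f^pg^{p-1}dg$ whatever the singularities are. One pair of exact sequences then treats $H^0$ and $H^1$, and isolated and non-isolated singularities, together (Proposition \ref{one}).

Several ingredients come from earlier work. Differentiating two proportional closed forms is the device of Castelnuovo, de Franchis and Bogomolov \cite{Bo}. Here it replaces the computation with the Euler sequence in \cite[Proposition 3.2]{ST}. The passage from $\sL$ to $\sL^p$ goes back to Raynaud (see \cite{DI}). For isolated singularities, Proposition \ref{one} merges the arguments of \cite[Theorem 4.5]{Ka1} and \cite[Proposition 3.3]{ST}, and it uses the depth of $F_*\sO_X/\sO_X$ as in \cite{KS}. The inverse Cartier operator is classical \cite{Katz}, and it has been studied on singular varieties by Kawakami and Witaszek \cite{KW}.

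\begin{notation}
We work over a perfect field $k$ of characteristic $p>0$. Varieties are integral, separated and of finite type over $k$. We write $F$ for the absolute Frobenius morphism and $\Omega_X^j$ for $\bigwedge^j\Omega_{X/k}$. If $X$ is normal, $\Omega_X^{[j]}$ is the reflexive hull of $\Omega_X^j$, which is also the push-forward of $\Omega^j$ from the smooth locus, and $\omega_X=\Omega_X^{[\dim X]}$. For a quasi-coherent sheaf $\sG$ and a line bundle $\sL$, the projection formula gives
\[
H^i(X,(F_*\sG)\otimes\sL^{-m})\cong H^i(X,\sG\otimes\sL^{-pm}),
\]
which we use without comment.
\end{notation}

\section{Preliminaries}
The material in this section is standard.

\subsection{Depth}
We use depth through the following two facts.

\begin{prop}[{\cite[Expos\'es III and XII]{SGA2}}]\label{depth}
Let $\sG$ be a coherent sheaf on a variety $X$.
\begin{enumerate}
\item[\textup{(1)}] Let $\iota:V\hookrightarrow X$ be an open subset such that $\depth\sG_x\ge r$ for all $x\notin V$. Then $\sG\to\iota_*(\sG|_V)$ is injective if $r\ge1$ and bijective if $r\ge2$, and $R^1\iota_*(\sG|_V)=0$ if $r\ge3$.
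\item[\textup{(2)}] \textup{(Enriques-Severi-Zariski-Serre)} If $X$ is projective, $\sL$ is ample and $\depth\sG_x\ge r$ for all closed points $x$, then $H^i(X,\sG\otimes\sL^{-m})=0$ for $i<r$ and $m\gg0$.
\end{enumerate}
\end{prop}

\subsection{Global \texorpdfstring{$F$}{F}-splitting and global \texorpdfstring{$F$}{F}-regularity}
For a variety $X$, put
\[
\sB_X:=\Coker(\sO_X\to F_*\sO_X).
\]

\begin{defn}[\cite{MR}, \cite{Sm}]
A variety $X$ is \emph{globally $F$-split} if $\sO_X\to F_*\sO_X$ has an $\sO_X$-linear left inverse. It is \emph{globally $F$-regular} if it is normal and, for each effective Weil divisor $D$, the map $\sO_X\to F^e_*\sO_X(D)$ has such a left inverse for some $e\ge1$.
\end{defn}

\begin{lem}\label{split}
Let $X$ be a Cohen-Macaulay globally $F$-split projective variety of dimension $n$. Then $\sB_X$ is torsion free and has depth at least $n$ at every closed point. Moreover, for every ample line bundle $\sL$,
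\[
H^i(X,\sL^{-1})=H^i(X,\sB_X\otimes\sL^{-1})=0\quad\text{for $i<n$}.
\]
\end{lem}

\begin{proof}
We have $F_*\sO_X\cong\sO_X\oplus\sB_X$. This gives the first assertion, since $F$ is finite and $X$ is integral and Cohen-Macaulay. It also gives
\[
H^i(X,\sL^{-1})\oplus H^i(X,\sB_X\otimes\sL^{-1})\cong H^i(X,\sL^{-p})\hookrightarrow H^i(X,\sL^{-p^2})\hookrightarrow\cdots.
\]
For $i<n$, the groups in this chain are eventually zero by Proposition \ref{depth} (2).
\end{proof}

\begin{lem}\label{regular}
A globally $F$-regular projective variety $X$ of dimension $n\ge1$ is Cohen-Macaulay and globally $F$-split, and $H^0(X,\omega_X)=0$.
\end{lem}

\begin{proof}
The Cohen-Macaulay property is \cite[Proposition 4.1]{Sm}, and taking $D=0$ gives the splitting. If $D$ is an effective, sufficiently ample divisor, then $H^n(X,\sO_X)$ embeds in $H^n(X,\sO_X(D))=0$. Hence $H^0(X,\omega_X)=0$ by Serre duality.
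\end{proof}

\subsection{The inverse Cartier operator}
Let $V$ be a variety, possibly singular. The map $d:F_*\sO_V\to F_*\Omega^1_V$ is $\sO_V$-linear and factors through $\sB_V$. Put
\[
\sQ_V:=\Coker(d:\sB_V\to F_*\Omega^1_V).
\]
Let $P(x,y):=((x+y)^p-x^p-y^p)/p\in\mathbb{Z}[x,y]$. The identities
\begin{align*}
(f+g)^{p-1}d(f+g)&=f^{p-1}df+g^{p-1}dg+dP(f,g),\\
(fg)^{p-1}d(fg)&=f^p\,g^{p-1}dg+g^p\,f^{p-1}df
\end{align*}
show that $g\mapsto[g^{p-1}dg]$ is a $k$-derivation $\sO_V\to\sQ_V$. It therefore defines an $\sO_V$-linear map
\[
\gamma:\Omega^1_V\to\sQ_V,\qquad f\,dg\mapsto[f^pg^{p-1}dg].
\]
Smoothness plays no role in this construction. It enters only in the next statement, which is the Cartier isomorphism in degrees $0$ and $1$.

\begin{thm}[{\cite[Theorem 7.2]{Katz}}]\label{cartier}
If $V$ is smooth, then $d:\sB_V\to F_*\Omega^1_V$ is injective and the sequence
\[
0\to\Omega^1_V\xrightarrow{\ \gamma\ }\sQ_V\xrightarrow{\ d\ }F_*\Omega_V^2
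\]
is exact.
\end{thm}

\subsection{Forms on complete intersections}
The next lemma is a special case of known depth estimates (see \cite[Lemma 3.11]{ST}, where they are credited to Hamm). In the two degrees that we need, it has a quick proof.

\begin{lem}\label{lci}
Let $X$ be a normal local complete intersection variety whose singular locus has codimension at least $c$, and let $j\in\{1,2\}$. Then $\Omega_X^j\to\Omega_X^{[j]}$ is injective if $j\le c-1$ and bijective if $j\le c-2$.
\end{lem}

\begin{proof}
Locally, $X$ is cut out by a regular sequence in a smooth variety. In the conormal sequence $\sE\to\sG\to\Omega^1_X\to0$, the sheaves $\sE$ and $\sG$ are then locally free, and so is $\sK:=\Ker(\sE\otimes\sE\to\bigwedge^2\sE)$. Consider the complexes of locally free sheaves
\[
0\to\sE\to\sG\qquad\text{and}\qquad 0\to\sK\to\sE\otimes\sG\to\textstyle\bigwedge^2\sG,
\]
whose last maps have cokernels $\Omega^1_X$ and $\Omega_X^2$. Both are exact on the smooth locus, where $\sE$ is locally a direct summand of $\sG$. Since $X$ is normal and push-forward from the smooth locus is left exact, they are exact on $X$.

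Thus $\Omega_X^j$ locally has projective dimension at most $j$. As $X$ is Cohen-Macaulay, the Auslander-Buchsbaum formula gives $\depth\Omega^j_{X,x}\ge c-j$ at every singular point $x$. Now apply Proposition \ref{depth} (1).
\end{proof}

\section{The vanishing theorem for globally \texorpdfstring{$F$}{F}-split 3-folds}
We treat $(n-1)$-forms first, then one-forms, and finally combine the two.

\begin{prop}\label{top}
Let $X$ be a normal projective variety of dimension $n\ge1$ with $H^0(X,\omega_X)=0$. Let $\sL$ be a globally generated line bundle such that $\Phi_{\sL}$ is generically \'etale onto its image. Then
\[
H^0(X,\Omega_X^{[n-1]}\otimes\sL^{-m})=0\quad\text{for all $m\ge1$}.
\]
\end{prop}

\begin{proof}
Fix a nonzero $\sigma\in H^0(X,\sL)$. Multiplication by $\sigma^{m-1}$ reduces us to the case $m=1$. Let $\alpha\in H^0(X,\Omega_X^{[n-1]}\otimes\sL^{-1})$. For every $\tau\in H^0(X,\sL)$, including $\tau=\sigma$, the form $\tau\alpha$ is closed, because $d(\tau\alpha)\in H^0(X,\omega_X)=0$. At the generic point we therefore have
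\[
0=d\bigl((\tau/\sigma)\cdot\sigma\alpha\bigr)=d(\tau/\sigma)\wedge\sigma\alpha.
\]
By hypothesis, $k(X)$ is finite and separable over the subfield generated by the ratios $\tau/\sigma$. Their differentials thus span the $n$-dimensional $k(X)$-vector space $\Omega^1_{k(X)/k}$. An $(n-1)$-form whose wedge product with every one-form vanishes is zero. Hence $\sigma\alpha$ is generically zero, and so $\alpha=0$.
\end{proof}

\begin{prop}\label{one}
Let $\sL$ be an ample line bundle on a normal Cohen-Macaulay globally $F$-split projective 3-fold $X$.
\begin{enumerate}
\item[\textup{(1)}] If $\Omega^1_X$ is torsion free, then $H^0(X,\Omega^1_X\otimes\sL^{-1})=0$.
\item[\textup{(2)}] If the singularities of $X$ are isolated and $H^0(X,\Omega_X^{[2]}\otimes\sL^{-m})=0$ for all $m\ge1$, then $H^i(X,\Omega_X^{[1]}\otimes\sL^{-1})=0$ for $i=0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be all of $X$ in case (1) and the smooth locus in case (2). Let $\iota:V\hookrightarrow X$ be the inclusion, and put $\sM:=\iota_*\Omega^1_V$ and $\sQ:=\iota_*\sQ_V$. Thus $\sM=\Omega^1_X$ is torsion free in case (1), and $\sM=\Omega_X^{[1]}$ is reflexive in case (2).

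The maps $d:\sB_V\to F_*\Omega^1_V$ and $\gamma:\Omega^1_V\to\sQ_V$ are generically injective by Theorem \ref{cartier}. Their sources are torsion free, so they are injective. Since $X\setminus V$ consists of closed points, Lemma \ref{split} and Proposition \ref{depth} (1) give $\iota_*\sB_V=\sB_X$ and $R^1\iota_*\sB_V=0$. We obtain exact sequences
\begin{gather}
0\to\sB_X\xrightarrow{\ d\ }F_*\sM\to\sQ\to0,\label{first}\\
0\to\sM\xrightarrow{\ \gamma\ }\sQ\to\sQ/\sM\to0.\label{second}
\end{gather}
Twist them by $\sL^{-m}$, where $m\ge1$. By Lemma \ref{split}, $\sB_X\otimes\sL^{-m}$ has no cohomology in degrees $0$, $1$ and $2$. So for $i=0,1$, the sequence \eqref{first} provides the isomorphism in
\begin{equation}\label{step}
H^i(X,\sM\otimes\sL^{-m})\xrightarrow{\ \gamma\ }H^i(X,\sQ\otimes\sL^{-m})\cong H^i(X,\sM\otimes\sL^{-pm}).
\end{equation}
By \eqref{second}, the map \eqref{step} is injective for $i=0$. In case (2) it is injective for $i=1$ as well. Indeed, applying $\iota_*$ to the sequence in Theorem \ref{cartier} embeds $\sQ/\sM$ in $F_*\Omega_X^{[2]}$, so that
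\[
H^0(X,(\sQ/\sM)\otimes\sL^{-m})\subseteq H^0(X,\Omega_X^{[2]}\otimes\sL^{-pm})=0.
\]

Iterating \eqref{step}, we embed each group in the statement into $H^i(X,\sM\otimes\sL^{-p^e})$ for all $e\ge 1$. The latter is zero for $e\gg0$ by Proposition \ref{depth} (2), because the depth of $\sM$ at closed points is at least $1$ in case (1) and at least $2$ in case (2).
\end{proof}

By Lemma \ref{regular}, the following theorem contains Theorems \ref{ST theorem} and \ref{intro main}, which are vacuous for $n=0$.

\begin{thm}\label{main}
Let $X$ be a normal Cohen-Macaulay globally $F$-split projective variety of dimension $1\le n\le3$ with $H^0(X,\omega_X)=0$. Let $\sL$ be an ample, globally generated line bundle such that $\Phi_{\sL}$ is generically \'etale onto its image.
\begin{enumerate}
\item[\textup{(1)}] If the singularities of $X$ are isolated, then $H^i(X,\Omega_X^{[j]}\otimes\sL^{-1})=0$ for $i+j<n$.
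\item[\textup{(2)}] If $X$ is a local complete intersection with singular locus of dimension $s$, then $H^i(X,\Omega_X^{j}\otimes\sL^{-1})=0$ for $i+j<n-s$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{split} covers $j=0$, so let $j\ge1$.

(1) Proposition \ref{top} covers $j=n-1$. There remain $n=3$, $j=1$ and $i=0,1$. These cases are Proposition \ref{one} (2), whose hypothesis on two-forms holds by Proposition \ref{top}.

(2) Suppose first that $s=0$. By Lemma \ref{lci} with $c=n$, the map $\Omega_X^j\to\Omega_X^{[j]}$ is injective, and it is bijective when $i\ge1$, since then $j\le n-2$. The assertion thus follows from (1).

If $s>0$, normality forces $n=3$ and $s=1$, so $(i,j)=(0,1)$. By Lemma \ref{lci} with $c=2$, the sheaf $\Omega^1_X$ is torsion free, and Proposition \ref{one} (1) applies.
\end{proof}

\begin{rem}
The assumptions on $\sL$ other than ampleness, and the vanishing of $H^0(X,\omega_X)$, are used only in Proposition \ref{top}. In particular, the case $s=1$ holds for every ample $\sL$ and needs neither strong $F$-regularity nor $F$-rationality along the singular curve (compare \cite[Theorem 3.12]{ST} and \cite[Theorem E (3)]{Ka2}). On the other hand, we do not reprove Kawakami's results on reflexive forms for arbitrary ample $\sL$ or for non-isolated singularities.
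\end{rem}

\begin{thebibliography}{SGA2}

\bibitem[Bi]{Bi}
C.~Birkar, \emph{Existence of flips and minimal models for 3-folds in char $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 169--212.

\bibitem[Bo]{Bo}
F.~A.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR-Izv. \textbf{13} (1979), 499--555.

\bibitem[DI]{DI}
P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[Gr]{Gr}
P.~Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2208--2239.

\bibitem[HW]{HW}
C.~Hacon and J.~Witaszek, \emph{The minimal model program for threefolds in characteristic 5}, Duke Math. J. \textbf{171} (2022), 2193--2231.

\bibitem[Katz]{Katz}
N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

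\bibitem[Ka1]{Ka1}
T.~Kawakami, \emph{Bogomolov-Sommese type vanishing for globally $F$-regular threefolds}, arXiv:1911.08240.

\bibitem[Ka2]{Ka2}
T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

\bibitem[KS]{KS}
T.~Kawakami and K.~Sato, \emph{Extending one-forms on $F$-regular singularities}, arXiv:2502.17148.

\bibitem[KW]{KW}
T.~Kawakami and J.~Witaszek, \emph{Higher $F$-injective singularities}, arXiv:2412.08887.

\bibitem[MR]{MR}
V.~B.~Mehta and A.~Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[Pe]{Pe}
A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam, 1968.

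\bibitem[Sm]{Sm}
K.~E.~Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[ST]{ST}
K.~Sato and S.~Takagi, \emph{Weak Akizuki-Nakano vanishing theorem for globally $F$-split 3-folds}, arXiv:1912.12074.

\end{thebibliography}

\end{document}
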